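\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\MString}{\mathit{MString}}
\newcommand{\BString}{\mathit{BString}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A short proof of a splitting for string bordism]
{A short proof of the $K(2)$-local splitting of $T_2\wedge \MString$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laures and Schuster proved that $T_2\wedge \MString$ is $K(2)$-locally a wedge of Morava $E$-theories at the prime~2. We derive their theorem from the evenness of $K(2)_*\BString$ by means of one characteristic number and a trace computation. The argument also splits $T(2)\wedge\MString$, without adjoining a root of $v_2$.
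\end{abstract}

\maketitle

\section{Introduction and statement of results}

The spin bordism groups are known because Anderson, Brown and Peterson \cite{ABP} decomposed the 2-local spectrum $\mathit{MSpin}$ into covers of real $K$-theory and Eilenberg-MacLane spectra. One hopes for a similar description of $\MString$, in which the Witten orientation of Ando, Hopkins and Rezk \cite{AHR} is the first projection. A more accessible problem is to split $\MString$ after localizing at $K(2)$ and smashing with a small ring spectrum.

A natural choice for this ring spectrum is Ravenel's $T(2)$, the bottom summand of the 2-local Thom spectrum over $\Omega SU(4)$. It has a map to $BP$ which identifies
\begin{equation}\label{T2}
BP_*T(2)=BP_*[t_1,t_2]\subset BP_*BP\,,
\end{equation}
see \cite[Section 6.5]{Rav}. Its even periodic version $T_2$ arises from $L_{K(2)}T(2)$ by adjoining a cube root of $v_2$. As a spectrum,
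\begin{equation}\label{periodic}
T_2\simeq L_{K(2)}\bigl(T(2)\vee\Sigma^2T(2)\vee\Sigma^4T(2)\bigr)\,.
\end{equation}

Laures and Schuster \cite{LS} decomposed $T_2\wedge\MString$ into Morava $E$-theories. They start from the Hovey-Ravenel splitting of $DA(1)\wedge MU\langle 6\rangle$ \cite{HR} and the Hovey-Sadofsky splitting of $L_{K(2)}BP$ \cite{HSa}. They pass from $MU\langle 6\rangle$ to $\MString$ with the Witten orientation and the theory of cubical structures \cite{AHS}, and conclude with a Milnor-Moore theorem for pointed coalgebras. Later, Tokic \cite{Tok} obtained splittings in which a finite Galois extension of the $K(2)$-local sphere takes the place of $T_2$. His proof rests on the same two splitting theorems and on a variant of the same Milnor-Moore theorem.

We give a proof which needs none of these tools. Let $E_2$ be the Morava $E$-theory of any formal group of height two over a finite field of characteristic~2. The choice made in \cite{LS} is the formal group of the curve $y^2+y=x^3$ over $\F_2$.

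\begin{thm}\label{main}
In the $K(2)$-local category at the prime 2, each of the spectra $T(2)\wedge\MString$ and $T_2\wedge\MString$ is equivalent to a wedge of copies of $E_2$.
\end{thm}

The idea is the following. The strict Morava stabilizer group has a filtration whose quotients are copies of $\F_4$. For each $i\geq 1$ we exhibit a class $y_i$ in the Morava $K$-homology of $T(2)\wedge\MString$ on which the $i$-th quotient acts by translation. The first two classes come from $T(2)$. The others come from the string bundle
$$(L_1-1)(L_2-1)(L_3-1)\quad\text{over}\quad \CP^1\times\CP^2\times\CP^{d-3},\qquad d=2^i-1\,,$$
and they work because $d(d-1)(d-2)/2$ is odd. The products $y_1^3\cdots y_n^3$ then have trace one. This makes the homology cofree, and the splitting follows.

Apart from standard facts about Morava $E$-theory and $T(2)$, we quote one result: $K(2)_*\BString$ is concentrated in even degrees. It is due to Kitchloo, Laures and Wilson \cite{KLW} and is an input to \cite{LS} as well.

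Several ideas are borrowed. The plan of proving cofreeness and then realizing it by a map of spectra is that of \cite{LS}, and Proposition \ref{realize} is a version of the last step there. The map $h$ of Theorem \ref{cofree} goes back to Milnor and Moore \cite{MM}. Elements of trace one are a classical test for freeness over a finite $p$-group, see for instance \cite{FW}. The bundle above is the one which underlies cubical structures in \cite{AHS}, and our computation with it is modelled on that of Milnor's $s$-numbers \cite[\S 16]{MS}. The stabilizer group action on the Morava $K$-homology of $\MString$ is studied in \cite{Tok}, where the subgroup called $S_3$ below already plays the central role.

\section{A cofreeness theorem}

For a profinite group $G$ and an abelian group $W$ we write $C(G,W)$ for the group of locally constant functions from $G$ to $W$. The group $G$ acts on it by right translation.

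Let $S$ be a profinite group with a chain of open normal subgroups
$$S=S_1\supset S_2\supset\cdots$$
whose intersection is trivial. Suppose we are given surjective homomorphisms $a_i\colon S_i\to(\F_4,+)$ with kernel $S_{i+1}$.

\begin{thm}\label{cofree}
Let $A$ be an $\F_4$-algebra on which $S$ acts by algebra automorphisms with open stabilizers. Assume that for every $i\geq1$ there is an element $y_i\in A$ with
\begin{equation}\label{translate}
gy_i=y_i+a_i(g)\qquad\text{for all } g\in S_i\,.
\end{equation}
Let $r\colon A\to W$ be an additive map whose restriction to the invariants $A^S$ is bijective. Then
$$h\colon A\lra C(S,W),\qquad h(m)(g)=r(gm)\,,$$
is an isomorphism.
\end{thm}

\begin{proof}
The map $h$ is equivariant and is the union of the maps
$$h_n\colon A^{S_{n+1}}\lra C(Q,W),\qquad Q=S/S_{n+1}\,.$$
We show that each $h_n$ is bijective. Since $Q$ is a finite 2-group, the augmentation ideal $I$ of $\F_2[Q]$ is nilpotent. Hence, if the kernel of $h_n$ were nonzero, it would contain a nonzero invariant element. This is impossible because $r$ is injective on $A^S$.

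For surjectivity, set $w_0=1$ and $w_n=y_1^3\cdots y_n^3$. By \eqref{translate}, $w_n$ is fixed by $S_{n+1}$. The sums of $1$, $a$ and $a^2$ over all $a\in\F_4$ vanish, and the sum of $a^3$ is $1$. Thus
$$\sum_{g\in S_n/S_{n+1}}gw_n=w_{n-1}\sum_{a\in\F_4}(y_n+a)^3=w_{n-1}\,,$$
and induction gives $\sum_{g\in Q}gw_n=1$. For $m\in A^S$ we obtain
$$\sum_{g\in Q}h_n(w_nm)(g)=r\Bigl(\sum_{g\in Q}(gw_n)m\Bigr)=r(m)\,.$$
So the summation map $C(Q,W)\to W$ is surjective on the image of $h_n$. The kernel of summation is $I\cdot C(Q,W)$. Therefore the cokernel $N$ of $h_n$ satisfies $N=IN$, and it vanishes because $I$ is nilpotent.
\end{proof}

\section{The spectrum $T(2)\wedge\MString$}

We begin with the standard facts, for which \cite[Sections 1 and 2]{GHMR} is a convenient reference. Let $E$ be the Morava $E$-theory of the Honda formal group law $\Gamma$ of height two over $\F_4$. Let $\mm=(2,u_1)$ be the maximal ideal of $E_0$. The spectrum $K=E/\mm$ is a finite wedge of even suspensions of $K(2)$, and $K_0=\F_4$.

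The group $\GG=\mathrm{Aut}(\Gamma)\rtimes\mathrm{Gal}(\F_4/\F_2)$ acts on $E$ by ring maps. For $g\in\mathrm{Aut}(\Gamma)$, the element $g^{-1}$ acts on $E^0(\CP^\infty)/\mm=\F_4[\![x]\!]$ by the substitution $x\mapsto g(x)$. For $i\geq 1$, let $S_i$ be the group of automorphisms of the form
$$g(x)=x+a_i(g)x^{2^i}+\text{higher terms}\,.$$
These groups and the maps $a_i$ satisfy the assumptions of the previous section. We have $\GG=S\rtimes D$, where $S=S_1$ and $D$ has order six. The group $D$ is generated by the Frobenius $\sigma$ and the automorphism $\omega(x)=\zeta x$ for a generator $\zeta$ of $\F_4^\times$, and $\sigma\omega\sigma=\omega^2$.

Call a spectrum $X$ \emph{even} if $K(2)_*X$ is concentrated in even degrees, and write $E_*^\vee X=\pi_*L_{K(2)}(E\wedge X)$. From now on, wedges of Morava $E$-theories are formed in the $K(2)$-local category.

\begin{thm}[{\cite[Proposition 8.4]{HSt}, \cite{Hov}, \cite[Section 2]{GHMR}}]\label{standard}
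\leavevmode
\begin{enumerate}
\item If $X$ is even, then $E_*^\vee X$ is the $\mm$-adic completion of a free $E_*$-module on generators of degree zero, and $K_0X=E_0^\vee X/\mm$. The induced action of $\GG$ on $K_0X$ is semilinear and has open stabilizers.
\item Let $F$ be a wedge of copies of $E$ and $V=\pi_0F/\mm$. Let $\mu_*\colon K_0F\to V$ be induced by the multiplication $\mu\colon E\wedge F\to F$. Then $F$ is even and
$$K_0F\lra C(\GG,V),\qquad b\longmapsto\bigl(g\mapsto\mu_*(gb)\bigr)\,,$$
is a bijection.
\end{enumerate}
\end{thm}

The second part is Morava's isomorphism $E_0^\vee E\cong C(\GG,E_0)$, reduced modulo $\mm$ and summed over the copies of $E$. By the first part, $K_0X$ is an $\F_4$-algebra for every even ring spectrum $X$, and $S$ acts on it by algebra automorphisms. Set
$$A=K_0(T(2)\wedge\MString)\cong K_0T(2)\otimes_{\F_4}K_0\MString\,.$$

\begin{lemma}\label{even}
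The spectra $T(2)$, $\MString$ and $T(2)\wedge\MString$ are even.
\end{lemma}

\begin{proof}
By \eqref{T2} and the K\"unneth formula we only have to consider $\MString$. We may assume that the ring $K(2)_*\MString$ is nonzero. Since $K(2)_*$ is a graded field, some class in $K(2)^0\MString$ then takes the value $1$ on the unit. Such a class is a Thom class, so $K(2)_*\MString\cong K(2)_*\BString$. The latter is concentrated in even degrees by \cite{KLW}; see also \cite[Section 4]{Lau}.
\end{proof}

\begin{lemma}\label{key}
There are elements $y_i\in A$, $i\geq1$, which satisfy \eqref{translate}. Moreover, $y_1$ comes from $K_0T(2)$ and $\omega y_1=\zeta y_1$.
\end{lemma}

\begin{proof}
Fix $i$, put $d=2^i-1$ and let
$$B=\CP^{n_1}\times\cdots\times\CP^{n_k}=
\begin{cases}
\CP^d&\text{if } i\leq2\,,\\
\CP^1\times\CP^2\times\CP^{d-3}&\text{if } i\geq3\,.
\end{cases}$$
Let $L_j$ be the canonical line bundle of the $j$-th factor and $x_j$ its Euler class. In the ring
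$$K^0B=E^0B/\mm=\F_4[x_1,\ldots,x_k]/(x_1^{n_1+1},\ldots,x_k^{n_k+1})$$
all monomials of degree greater than $d$ vanish, and $t=x_1^{n_1}\cdots x_k^{n_k}$ is the only nonzero monomial of degree $d$. We have
\begin{equation}\label{odd}
(x_1+\cdots+x_k)^d=t\,,
\end{equation}
because for $i\geq3$ the multinomial coefficient is the odd number $d(2^{i-1}-1)(d-2)$.

Consider the virtual bundle of rank zero
$$\xi=(L_1-1)\cdots(L_k-1)=\sum_{J\subset\{1,\ldots,k\}}(-1)^{k-|J|}L_J,\qquad L_J=\bigotimes_{j\in J}L_j\,,$$
and its Thom spectrum $B^\xi$. For $i\leq2$ this spectrum has dimension at most $6$, while the cofibre of $T(2)\to BP$ starts in dimension $|t_3|=14$. So the Thom class $B^\xi\to BP$ lifts to $T(2)$. For $i\geq3$ the bundle $\xi$ is pulled back from the 5-connected space $\CP^1\wedge\CP^2\wedge\CP^{d-3}$. There the obstructions $w_1$, $w_2$ and $p_1/2$ vanish, so $\xi$ has a string structure and $B^\xi$ maps to $\MString$. In both cases we obtain a map
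\begin{equation}\label{thom}
B^\xi\lra T(2)\wedge\MString
\end{equation}
which is the unit on the bottom cell.

We now compute the action of $g\in S_i$ on $K^0B^\xi$. Write $a=a_i(g)$, so that $g(x)=x+ax^{d+1}+\cdots$. Then $g$ acts trivially on $K^0B$. The Thom class $U_J$ of $L_J$ is pulled back from the class $x$ on $MU(1)\simeq\CP^\infty$. If $e_J$ denotes the Euler class of $L_J$, it follows that
$$g^{-1}U_J=\frac{g(x)}{x}\Big|_{x=e_J}U_J=(1+ae_J^d)\,U_J\,.$$
Since $e_J$ equals $\sum_{j\in J}x_j$ up to terms of higher degree, we have $e_J^d=(\sum_{j\in J}x_j)^d$. This is zero for a proper subset $J$, and it is $t$ for the full set by \eqref{odd}. Thom classes are multiplicative, so the Thom class $U$ of $\xi$ satisfies
$$g^{-1}U=U+a\,tU\,.$$
The products of $U$ with the nonzero monomials form a basis of $K^0B^\xi$, and we see that $g$ fixes all basis elements other than $U$. In the dual basis of $K_0B^\xi$, let $y$ be dual to $tU$ and $\iota$ dual to $U$. Then $\iota$ is the class of the bottom cell, and the formula $\langle gy,c\rangle=\langle y,g^{-1}c\rangle$ gives
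$$gy=y+a\iota\,.$$
Hence the image $y_i$ of $y$ under \eqref{thom} satisfies \eqref{translate}.

Finally, $\omega^{-1}$ multiplies each $x_j$ and each $U_J$ by $\zeta$. It fixes $U$ because $\xi$ has rank zero. Thus $\omega y=\zeta^dy$, which for $i=1$ is the last claim.
\end{proof}

Theorem \ref{cofree} now applies to $A$. The next step takes care of the finite group $D$.

\begin{prop}\label{full}
Suppose $A\neq0$ and let $V$ be an $\F_4$-vector space of countably infinite dimension. There is a linear map $\rho\colon A\to V$ for which
$$A\lra C(\GG,V),\qquad m\longmapsto\bigl(g\mapsto\rho(gm)\bigr)\,,$$
is a bijection.
\end{prop}

\begin{proof}
A semilinear representation of $D$ over $\F_4$ is the sum of the three eigenspaces of $\omega$. Each of them is stable under $\sigma$ and, by Galois descent, has a basis fixed by $\sigma$. So the three dimensions determine the representation up to isomorphism.

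For $A^S$ all three dimensions are countably infinite. They are countable since $T(2)\wedge\MString$ is 2-locally of finite type. To see that they are infinite, consider $z=y_1^4+y_1$. By Lemma \ref{key} it is $S$-invariant and $\omega z=\zeta z$. The element $y_1$ lies in the polynomial subring $K_0T(2)$ of $A$, and it is not constant because $S$ moves it. Hence the powers of $z$ are linearly independent, and each eigenspace contains infinitely many of them.

Right translation makes $C(D,V)$ a semilinear representation if we let scalars act by $(\lambda\phi)(\delta)=\delta(\lambda)\phi(\delta)$. Its three dimensions are countably infinite as well, since $\langle\omega\rangle$ permutes the six copies of $V$ freely. Choose an isomorphism $\theta\colon A^S\to C(D,V)$ and extend $m\mapsto\theta(m)(1)$ to a linear map $\rho\colon A\to V$. Then
$$r\colon A\lra C(D,V),\qquad r(m)(\delta)=\rho(\delta m)\,,$$
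restricts to $\theta$ on $A^S$. Theorem \ref{cofree} gives the bijection
$$h\colon A\lra C(S,C(D,V)),\qquad h(m)(s)(\delta)=\rho(\delta sm)\,.$$
This is the map in question, because $(\delta,s)\mapsto\delta s$ is a homeomorphism from $D\times S$ to $\GG$.
\end{proof}

\begin{prop}\label{realize}
Let $X$ be even and let $\rho\colon K_0X\to V$ be an $\F_4$-linear map such that $m\mapsto(g\mapsto\rho(gm))$ is a bijection from $K_0X$ to $C(\GG,V)$. Then $L_{K(2)}X$ is a wedge of $\dim V$ copies of $E$.
\end{prop}

\begin{proof}
Evaluation at $g=1$ shows that $\rho$ is onto. Choose a basis of $K_0X$ which consists of a basis of $\ker\rho$ and of preimages of a basis of $V$, and lift it to $E_0^\vee X$. By Theorem \ref{standard}(1), the lifts identify the $E$-module $L_{K(2)}(E\wedge X)$ with a wedge of copies of $E$. Let
$$q\colon L_{K(2)}(E\wedge X)\lra F$$
be the projection onto the summands indexed by the basis of $V$. Then $\pi_0F/\mm=V$, and $q$ induces $\rho$ modulo $\mm$.

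Let $f\colon X\to F$ be the restriction of $q$ along the unit of $E$. Since $q$ is $E$-linear, it equals $\mu\circ(1\wedge f)$, so $\mu_*f_*=\rho$. As $f_*$ commutes with $\GG$, we get
$$\mu_*(gf_*m)=\rho(gm)\qquad\text{for all } g\in\GG,\ m\in K_0X\,.$$
Thus $f_*\colon K_0X\to K_0F$, followed by the bijection of Theorem \ref{standard}(2), is the given bijection. Both spectra are even, so $f$ is a $K(2)$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spectrum $X=T(2)\wedge\MString$ is even by Lemma \ref{even}. If $A=0$, then $L_{K(2)}X$ is the empty wedge. (The Witten orientation shows that this case does not occur, but we do not need to know that.) Otherwise, Propositions \ref{full} and \ref{realize} give $L_{K(2)}X\simeq\bigvee_{\mathbb N}E$.

This wedge does not depend on the form of Morava $E$-theory. Indeed, let $\kappa$ be the finite residue field of $E_2$ and let $\overline{E}$ be the $E$-theory of the same formal group over $\overline{\F}_2$. Lifting a $\kappa$-basis of $\overline{\F}_2$ to $\pi_0\overline{E}$ defines a map of $E_2$-modules $\bigvee_{\mathbb N}E_2\to\overline{E}$. It is an equivalence modulo $(2,u_1)$ and hence a $K(2)$-local equivalence. By Lazard's theorem \cite{Laz}, all formal groups of height two over $\overline{\F}_2$ are isomorphic, so $E$ leads to the same spectrum $\overline{E}$. We conclude that
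$$L_{K(2)}X\simeq\bigvee_{\mathbb N}E\simeq\overline{E}\simeq\bigvee_{\mathbb N}E_2\,.$$
The statement for $T_2\wedge\MString$ follows from \eqref{periodic} and $\Sigma^2E_2\simeq E_2$.
\end{proof}

\end{document}
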